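\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GL}{GL_0}

\begin{document}
\begin{center}{\Huge Commutators in infinite simple $C^*$-algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a simple unital $C^*$-algebra that contains a non-unitary isometry, the commutators are zero and the non-scalar elements. No regularity property, such as pure infiniteness or real rank zero, is assumed.
\end{abstract}

\section{Introduction}
A commutator in a unital Banach algebra $\A$ is an element of the form
$$[a,b]=ab-ba,\qquad a,b\in\A .$$
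By the theorem of Wintner and Wielandt (\cite{Wintner}, \cite{Wielandt}), the unit is not of this form. Hence neither is an element that becomes a non-zero scalar in some quotient of $\A$. For algebras that carry no trace, the basic question is how far this is the only restriction.

Brown and Pearcy showed that it is the only one for the operators on $\ell_2$ (\cite{BP65}) and for type III factors (\cite{BP66}). Halpern (\cite{Halpern}) and Popa (\cite{Popa}) continued this work in properly infinite von Neumann algebras. Dosev and Johnson (\cite{DJ}) obtained the classification for the operators on $\ell_\infty$ from a general principle: on a space $X$ with a Pe\l czy\'nski decomposition, an operator is a commutator as soon as one of its off-diagonal corners factors the identity of $X$.

The description of the commutators in a $C^*$-algebra is Problem 3 in Marcoux's survey \cite{Marcoux}. For a long time the results concerned sums. Improving on Fack (\cite{Fack}), Pop (\cite{Pop}) proved that every element of a unital properly infinite $C^*$-algebra is a sum of two commutators. In 2026 Cui and Ma (\cite[Theorem 1.2]{CM}) proved that every non-scalar element of a simple unital \emph{purely} infinite $C^*$-algebra is a single commutator. R\o rdam (\cite{Rordam}) had shown that a simple algebra can be infinite without being purely infinite, even if it is separable and nuclear. So the infinite simple case of Marcoux's problem comes down to the following question.

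\medskip\noindent
\textbf{Problem.} Let $\A$ be a simple unital $C^*$-algebra that contains a non-unitary isometry. Is every non-scalar element of $\A$ a commutator?

\medskip\noindent
The proof in \cite{CM} uses real rank zero to find a projection that the element moves and to cut the unit into pieces dominated by it. It then applies Pop's theorem in the corners of $\A$. These steps are not available in general. The principle of \cite{DJ} does not apply as it stands either. If $\A$ is not purely infinite, there is a non-zero $h\geq0$ through which the unit does not factor, and then the unit factors through no off-diagonal corner of $1+h$. Moreover, for finite simple algebras the corresponding statement about elements of trace zero can fail in the absence of regularity, as Robert showed (\cite{Robert}).

We keep the two-step plan of \cite{DJ}, but ask much less of the corner:
\begin{itemize}
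\item In a properly infinite algebra, $T$ is a commutator if one off-diagonal corner $pTq$ lies in no proper ideal and $1-p-q$ dominates the range of an isometry (Theorem \ref{corner}).
\item In an infinite simple algebra, every non-scalar element is similar to such a $T$ (Lemma \ref{moving}).
\end{itemize}
This answers the problem affirmatively (Theorem \ref{main}). The same method shows that in a unital properly infinite $C^*$-algebra of real rank zero, or with countably many maximal ideals, an element is a commutator whenever it is non-scalar in every simple quotient (Theorem \ref{nonsimple}).

\section{Notation and basic results}
All algebras are complex and unital, and ideals are closed and two-sided unless called right ideals. An element is \emph{full} if it lies in no proper ideal. It is \emph{nowhere scalar} if its image in every simple quotient is non-scalar. We write $[a,\A]=\{[a,x]:x\in\A\}$, and $\GL(\A)$ for the group of finite products of exponentials, which is the component of $1$ in the invertible group.

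A $C^*$-algebra $\A$ is \emph{infinite} if it contains a non-unitary isometry, and \emph{properly infinite} if it contains two isometries with orthogonal ranges. A simple algebra $\A\neq\mathbb C$ is \emph{purely infinite} if for every $c\ne0$ there are $x,y$ with $xcy=1$. We call a projection \emph{large} if it dominates the range of an isometry. If $s_1,s_2$ are isometries with orthogonal ranges, then so are the $s_2^js_1$, $j\geq0$. Hence a large projection in a properly infinite algebra dominates the ranges of infinitely many isometries with mutually orthogonal ranges. In particular, it splits into any finite number of large projections.

For $h\geq0$ we denote by $(h-\beta)_+$ the positive part of $h-\beta$. We use the standard facts that if $h\ge 0$ is full, then $(h-\beta)_+$ is full for some $\beta>0$, and $\sum_{i=1}^n x_i^*hx_i=1$ for some $x_1,\dots,x_n$. They give Cuntz's observation (\cite{Cuntz}) that an infinite simple algebra is properly infinite. Indeed, let $s$ be a non-unitary isometry, put $d=1-ss^*$, and write $\sum_{i=1}^nx_i^*dx_i=1$. Then $\sum_{i=1}^ns^{i-1}dx_i$ and $s^n$ are isometries with orthogonal ranges.

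The first proposition produces commutators by deforming a commuting pair. It takes over the role of the Neumann series in \cite[Section 3]{DJ}. The iteration is that of Graves (\cite{Graves}). Perturbation arguments based on a surjective linearized commutator map also occur in \cite{Tao} and \cite{Tran}.

\begin{proposition}\label{deform}
Let $\A$ be a Banach algebra and $N\in\A$. Suppose that there are commuting $a,b\in\A$ such that
$$N\in[a,\A]+[b,\A]\qquad\text{and}\qquad[a,\A]+[b,\A]+[N,\A]=\A .$$
Then $N$ is an interior point of the set of commutators.
\end{proposition}
\begin{proof}
Write $N=[a,y_0]+[x_0,b]$. For $t\in\mathbb C$, $S\in\A$ and $\xi=(x,y,z)\in\A^3$ put
$$F_{t,S}(\xi)=[a,y_0+y]+[x_0+x,b]+t[x_0+x,y_0+y]-\exp(z)S\exp(-z).$$
If $F_{t,S}(\xi)=0$ and $t\neq0$, then, since $[a,b]=0$,
$$t\exp(z)S\exp(-z)=[\,a+t(x_0+x),\ b+t(y_0+y)\,],$$
and $S$ is a commutator. So it is enough to find a zero of $F_{t,S}$ for all small $t$ and all $S$ near $N$.

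We have $F_{0,N}(0)=0$, and the derivative of $F_{0,N}$ at $0$ is
$$\Lambda(x,y,z)=[a,y]+[x,b]-[z,N],$$
which is onto. By the open mapping theorem there is $K>0$ such that each $w\in\A$ has a preimage under $\Lambda$ of norm at most $K\|w\|$. Let $G=F_{t,S}-\Lambda$. Both $G$ and its derivative depend continuously on $(t,S,\xi)$. Hence there are $\rho,\eta>0$ such that, whenever $|t|<\eta$ and $\|S-N\|<\eta$, the map $G$ is $(2K)^{-1}$-Lipschitz on the ball $\|\xi\|\le\rho$ and $\|G(0)\|\le\rho/(2K)$.

Put $\xi_0=0$ and choose $\xi_1$ with $\Lambda\xi_1=-G(0)$ and $\|\xi_1\|\le\rho/2$. Inductively choose $\xi_{j+1}$ with
$$\Lambda(\xi_{j+1}-\xi_j)=G(\xi_{j-1})-G(\xi_j),\qquad\|\xi_{j+1}-\xi_j\|\le\tfrac12\|\xi_j-\xi_{j-1}\| .$$
The sequence stays in the ball and converges. Since $\Lambda\xi_{j+1}=-G(\xi_j)$, its limit is a zero of $F_{t,S}$.
\end{proof}

Two elementary remarks will be used below.
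\begin{itemize}
\item Let $p,q$ be orthogonal projections and $W_t=tp+(1-p-q)+t^{-1}q$. Then
\begin{equation}\label{scale}
t^{-2}W_tTW_t^{-1}\longrightarrow pTq\qquad\text{as }t\to\infty .
\end{equation}
The set of commutators is invariant under similarities and non-zero scalar multiples, and so is its interior. Therefore, if $pTq$ is an interior point of this set, then so is $T$. (Rescaling a corner in this way is a familiar device; see \cite{Tao}.)
\item From $[QQ',x]=[Q,Q'x]+[Q',xQ]$ and induction on the degree we get
\begin{equation}\label{poly}
Qx-xQ\in[a,\A]+[b,\A]\quad\text{for every polynomial $Q$ in $a,b$ and every }x\in\A .
\end{equation}
\end{itemize}

\section{Commutators in properly infinite $C^*$-algebras}
In \cite{DJ} the corner is turned into a shift, and the derivation given by a shift has a large range. Our corner may be too small for this, so we use a commuting pair of shifts, modelled on multiplication by the two variables in a polynomial ring. There are $k+2$ monomials of degree $k+1$, so for large $k$ the top degree has room for enough copies of the corner to cover the unit.

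Shifts on such a triangular array go back to Anderson (\cite{Anderson}). The picture of a commuting pair with a cyclic vector is borrowed from the Hilbert scheme of points in the plane (\cite{Nakajima}), and the Neumann series at the end of the proof is Pop's (\cite{Pop}). What has to be added is a way to work with an element that dominates no projection. This is done by cutting off each degree at a different spectral level.

\begin{lemma}\label{shifts}
Let $\B$ be a properly infinite $C^*$-algebra and let $p\in\B$ be a projection with $1-p$ large. Let $h\in p\B p$ be positive, let $0<\alpha<\beta$, and assume that $(h-\beta)_+$ is full. Then there are commuting nilpotent elements $a,b\in\B$ and a continuous function $\varphi:[0,\infty)\to[0,1]$ vanishing on $[0,\alpha]$ such that
\begin{itemize}
\item[(i)] $\B=[a,\B]+[b,\B]+\varphi(h)\B$,
\item[(ii)] $\B\,(h-\beta)_+\subset[a,\B]+[b,\B]$.
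\end{itemize}
\end{lemma}
\begin{proof}
Put $g=(h-\beta)_+$. As $g^2$ is full, there are $y_1,\dots,y_n\in g\B$ with
\begin{equation}\label{unit}
\sum_{i=1}^ny_i^*y_i=1 .
\end{equation}
Let $k=3n-1$ and choose $\alpha=\alpha_0<\alpha_1<\dots<\alpha_{k+1}=\beta$. For $0\le j\le k$ let $\varphi_j$ be $0$ on $[0,\alpha_j]$, $1$ on $[\alpha_{j+1},\infty)$ and linear in between. The elements $f_j=\varphi_j(h)\in p\B p$ satisfy
\begin{equation}\label{nested}
f_lf_j=f_l\quad(j<l),\qquad gf_j=g .
\end{equation}
We take $\varphi=\varphi_0$.

Let $m=(m_1,m_2)$ range over the pairs of non-negative integers, and write $|m|=m_1+m_2$. Choose isometries $s_1$, $s_2$ and $v_m$, $1\le|m|\le k$, with mutually orthogonal ranges under $1-p$. Put $u_0=p$ and $u_m=v_mp$ for $1\le |m|\le k$. Then $u_m^*u_m=p$, and $u_m^*u_{m'}=0$ for $m\ne m'$. Define
$$r=1-\sum_{|m|\le k}u_mu_m^*,\qquad\sigma=1-\sum_{|m|\le k}u_mf_{|m|}u_m^* .$$
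Then $r$ is a projection and
\begin{equation}\label{sigma}
\sigma r=r\sigma=r,\qquad rs_j=\sigma s_j=s_j,\qquad u_m^*\sigma=(p-f_{|m|})u_m^* .
\end{equation}

Next we define $w_m\in\B p$ for every $m$. For $|m|\le k$ put $w_m=u_mf_{|m|}$, and for $|m|>k+1$ put $w_m=0$. There are $k+2=3n+1$ indices with $|m|=k+1$. For these, let the $w_m$ be the elements
\begin{equation}\label{top}
\sigma y_i^*,\quad s_1y_i^*,\quad s_2y_i^*\quad(1\le i\le n)\qquad\text{and}\qquad s_1g,
\end{equation}
in any order. All elements in (\ref{top}) lie in $\sigma\B g$. By (\ref{nested}),
\begin{equation}\label{absorb}
w_mf_j=w_m\qquad\text{whenever }j\le k\text{ and }j<|m| .
\end{equation}
The two shifts are
$$a=\sum_{|m|\le k}w_{m+(1,0)}u_m^*,\qquad b=\sum_{|m|\le k}w_{m+(0,1)}u_m^* .$$

From (\ref{sigma}) and (\ref{absorb}) we get $a\sigma=b\sigma=0$. We claim that
\begin{equation}\label{action}
aw_m=w_{m+(1,0)},\qquad bw_m=w_{m+(0,1)}\qquad\text{for all }m .
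\end{equation}
If $|m|\le k$, then $aw_m=w_{m+(1,0)}f_{|m|}=w_{m+(1,0)}$ by (\ref{absorb}). If $|m|\geq k+1$, then $w_m\in\sigma\B$, so both sides are zero. The argument for $b$ is the same.

By (\ref{action}), a non-empty word with $\nu_1$ letters $a$ and $\nu_2$ letters $b$, in any order, equals $\sum_{|m|\le k}w_{m+\nu}u_m^*$, where $\nu=(\nu_1,\nu_2)$. Hence $ab=ba$ and $a^{k+2}=b^{k+2}=0$. Also,
\begin{equation}\label{monomial}
a^{\nu_1}b^{\nu_2}=w_\nu u_0^*=w_\nu\qquad\text{if }|\nu|=k+1 .
\end{equation}
For the rest of the proof, $\equiv$ denotes congruence modulo the linear space $\C=[a,\B]+[b,\B]$.

\medskip\noindent
\emph{Proof of (i).} By the definition of $\sigma$ and (\ref{unit}),
$$1=\sum_{|m|\le k}w_mu_m^*+\sum_{i=1}^n(\sigma y_i^*)y_i .$$
Thus $1=\sum_{|m|\le k+1}w_mz_m$ for some $z_m\in\B$. Since $w_0=f_0$, (\ref{action}) gives $w_m=a^{m_1}b^{m_2}f_0$. By (\ref{poly}), every $x\in\B$ satisfies
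$$x=\sum_{|m|\le k+1}a^{m_1}b^{m_2}f_0z_mx\equiv f_0\sum_{|m|\le k+1}z_mx\,a^{m_1}b^{m_2}\in\varphi(h)\B .$$

\noindent
\emph{Proof of (ii).} By (\ref{monomial}) and (\ref{poly}), $wx\equiv xw$ for every $w$ in the list (\ref{top}) and every $x\in\B$. Let $d\in r\B r$. Using (\ref{unit}) and (\ref{sigma}), we obtain
$$d=\sum_i(\sigma y_i^*)(y_id)\equiv\sum_iy_id\sigma y_i^*=\sum_iy_idy_i^*$$
and, for $j=1,2$,
$$s_jds_j^*=\sum_i(s_jy_i^*)(y_ids_j^*)\equiv\sum_iy_ids_j^*s_jy_i^*=\sum_iy_idy_i^* .$$
Consequently $2d-\Psi(d)\in\C$, where $\Psi(d)=s_1ds_1^*+s_2ds_2^*$. The map $\Psi$ sends $r\B r$ into itself and has norm at most one, so $2-\Psi$ is invertible on $r\B r$. Hence $r\B r\subset\C$. Finally, for $x\in\B$,
$$xg=(xs_1^*)(s_1g)\equiv s_1gxs_1^*\in r\B r\subset\C .\qedhere$$
\end{proof}

The lemma does not control the part of $h$ with spectrum between $\alpha$ and $\beta$. In the next proof we apply it at both ends of the corner, with disjoint intervals, so that each application covers what the other one misses.

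\begin{theorem}\label{corner}
Let $\A$ be a properly infinite $C^*$-algebra and $T\in\A$. Suppose that there are orthogonal projections $p,q\in\A$ such that $pTq$ is full and $1-p-q$ is large. Then $T$ is a commutator, and so is every element close enough to $T$.
\end{theorem}
\begin{proof}
Put $N=pTq$. By (\ref{scale}), it suffices to verify the hypotheses of Proposition \ref{deform} for $N$.

Write $1-p-q=r_1+r_2$ with large projections $r_1,r_2$, and let
$$P_1=p+r_1,\qquad P_2=q+r_2,\qquad\B_i=P_i\A P_i .$$
Since $r_i$ dominates two orthogonal copies of $1$, and hence of $P_i$, the algebra $\B_i$ is properly infinite and $r_i$ is large in it.

Let $h_1=NN^*\in p\B_1p$ and $h_2=N^*N\in q\B_2q$. Recall that $\psi(h_2)N^*=N^*\psi(h_1)$ for every continuous $\psi$. Choose $\delta>0$ such that $(h_1-4\delta)_+$ is full in $\A$. Then $(h_2-4\delta)_+$ is full as well, because $N(h_2-4\delta)_+N^*=h_1(h_1-4\delta)_+$. A positive element $c\in\B_i$ that is full in $\A$ is full in $\B_i$, as one sees by compressing an identity $\sum x_j^*cx_j=1$ by $P_i$.

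Apply Lemma \ref{shifts} to $\B_1$, $p$, $h_1$ with $(\alpha,\beta)=(\delta,2\delta)$. We get commuting nilpotents $a_1,b_1\in\B_1$ and a function $\varphi_1$ vanishing on $[0,\delta]$ such that
\begin{gather}
\B_1=[a_1,\B_1]+[b_1,\B_1]+\varphi_1(h_1)\B_1,\label{left1}\\
\B_1(h_1-2\delta)_+\subset[a_1,\B_1]+[b_1,\B_1].\label{left2}
\end{gather}
Apply it also to $\B_2$, $q$, $h_2$ with $(\alpha,\beta)=(3\delta,4\delta)$, and take adjoints in (i). We get commuting nilpotents $a_2,b_2\in\B_2$ and a function $\varphi_2$ vanishing on $[0,3\delta]$ such that
\begin{equation}\label{right}
\B_2=[a_2,\B_2]+[b_2,\B_2]+\B_2\,\varphi_2(h_2).
\end{equation}
Write $\varphi_i(t)=t\psi_i(t)$ with $\psi_i$ continuous. With respect to $1=P_1+P_2$, define the commuting elements
$$a=\begin{pmatrix}P_1+a_1&0\\0&a_2\end{pmatrix},\qquad b=\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix},$$
and let $\C=[a,\A]+[b,\A]$ and $\mathcal J=\C+[N,\A]$. We show that each of the four blocks of $\A$ lies in $\mathcal J$.

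\medskip\noindent
\emph{The off-diagonal blocks.} For $x\in P_1\A P_2$ we have $[a,x]=x+(a_1x-xa_2)$. The map $x\mapsto a_1x-xa_2$ is nilpotent, so $P_1\A P_2\subset[a,\A]$. In the same way $P_2\A P_1\subset[a,\A]$. In particular, $N\in\C$.

\medskip\noindent
\emph{The block $\B_2$.} Note that $[a_i,\B_i]+[b_i,\B_i]\subset\C$ for $i=1,2$. Given $x\in\B_2$, put $z=x\psi_2(h_2)N^*$. Then
$$zN=x\varphi_2(h_2),\qquad Nz=NxN^*\psi_2(h_1).$$
Since $\psi_2$ vanishes on $[0,3\delta]$, it is the product of $(t-2\delta)_+$ and a continuous function vanishing on $[0,3\delta]$. Hence $Nz\in\B_1(h_1-2\delta)_+$, and $Nz\in\C$ by (\ref{left2}). Therefore $x\varphi_2(h_2)=Nz-[N,z]\in\mathcal J$, and (\ref{right}) gives $\B_2\subset\mathcal J$.

\medskip\noindent
\emph{The block $\B_1$.} Given $x\in\B_1$, put $z=N^*\psi_1(h_1)x$. Then $Nz=\varphi_1(h_1)x$ and $zN\in\B_2\subset\mathcal J$. Therefore $\varphi_1(h_1)x=zN+[N,z]\in\mathcal J$, and (\ref{left1}) gives $\B_1\subset\mathcal J$.

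\medskip
Thus $N\in\C$ and $\mathcal J=\A$, as Proposition \ref{deform} requires.
\end{proof}

\section{Non-scalar elements}
Throughout this section $\A$ is a properly infinite $C^*$-algebra, and $e_1,e_2,e_3$ are fixed large projections with sum $1$. For a given $T\in\A$ and $W\in\GL(\A)$, let $I(W)$ be the ideal generated by $e_1WTW^{-1}e_2$. By Theorem \ref{corner}, $T$ is an interior point of the set of commutators if $I(W)=\A$ for some $W$.

The next lemma is the counterpart of the step in \cite[Section 4]{DJ} where a change of coordinates turns a non-scalar diagonal block into an off-diagonal one.

\begin{lemma}\label{moving}
Let $T\in\A$, and let $M$ be a maximal ideal modulo which $T$ is not a scalar. Then $I(W)\not\subset M$ for some $W\in\GL(\A)$.
\end{lemma}
\begin{proof}
Exponentials lift from $\A/M$, and the images of the $e_i$ are large. So we may assume that $\A$ is simple and $M=\{0\}$. Suppose that $I(W)=\{0\}$ for all $W$, and let $L$ be the closed linear span of $\{WTW^{-1}:W\in\GL(\A)\}$. Then $e_1Le_2=\{0\}$. Differentiating $t\mapsto\exp(tx)y\exp(-tx)$ shows that $[x,y]\in L$ for all $x\in\A$ and $y\in L$.

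Assume that $e_iLe_j=\{0\}$, where $\{i,j,l\}=\{1,2,3\}$. Since $e_i$ and $e_j$ are large, there are $x\in e_i\A e_l$ and $x'\in e_l\A e_j$ with $x^*x=x'x'^*=e_l$. For $y\in L$,
$$0=e_i[x,y]e_j=x\,(e_lye_j),\qquad 0=e_i[x',y]e_j=-(e_iye_l)\,x' .$$
Hence $e_lLe_j=e_iLe_l=\{0\}$. Starting from $(i,j)=(1,2)$, this rule reaches $(3,2)$ and $(1,3)$, then $(3,1)$ and $(2,3)$, and finally $(2,1)$. So every element of $L$ is block diagonal.

If $x\in e_i\A e_j$ with $i\ne j$, then $[x,T]$ belongs to both $L$ and $e_i\A e_j$, and hence is zero. These elements $x$ generate $\A$ as an algebra. Indeed, if $v\in e_j\A e_i$ and $v^*v=e_i$, then each $y\in e_i\A e_i$ equals $(yv^*)v$. Thus $T$ is central. The centre of a simple unital $C^*$-algebra consists of the scalars, so we have a contradiction.
\end{proof}

This is all that is needed for simple algebras. For other algebras, the similarities that work modulo different maximal ideals have to be combined.

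\begin{definition}
An ideal $J$ is \emph{compact} if, whenever a family of ideals generates an ideal containing $J$, some finite subfamily already does. The algebra has \emph{topological dimension zero} (\cite{BrownPedersen}) if each of its ideals is generated by compact ideals.
\end{definition}

The ideal generated by a projection is compact. Hence every algebra of real rank zero has topological dimension zero.

\begin{lemma}\label{glue}
Let $T\in\A$ and $W_1,W_2\in\GL(\A)$, and let $J\subset I(W_1)$ be a compact ideal. Then there is $W\in\GL(\A)$ with $J+I(W_2)\subset I(W)$.
\end{lemma}
\begin{proof}
Replacing $T$ by $W_1TW_1^{-1}$ and $W_2$ by $W_2W_1^{-1}$, we may assume that $W_1=1$. Let $N=e_1Te_2$. Since $J\subset I(1)$, the ideal $J$ is generated by the elements $xNy$ with $x\in Je_1$ and $y\in e_2J$. By compactness, finitely many of them, say $x_iNy_i$, generate $J$. Put
$$c=\sum_ix_i^*x_i\in e_1Je_1,\qquad c'=\sum_iy_iy_i^*\in e_2Je_2 .$$
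In any quotient where $cNc'$ vanishes, all the $x_iNy_i$ vanish. So $cNc'$ generates $J$. The ideals generated by $(c-\varepsilon)_+N(c'-\varepsilon)_+$ increase as $\varepsilon$ decreases to $0$, and together they generate $J$. By compactness we can fix $\varepsilon>0$ such that $dNd'$ generates $J$, where $d=(c-\varepsilon)_+$ and $d'=(c'-\varepsilon)_+$.

Let $\kappa$ be a continuous real function with $\kappa(0)=0$ and $\kappa=1$ on $[\varepsilon,\infty)$, and put $u=1-\kappa(c+c')$. Then $1-u\in J$. Since $cc'=0$, we also have $du=ud'=0$. Write $W_2=\exp(z_1)\cdots\exp(z_l)$ and define
$$W=\exp(uz_1u)\cdots\exp(uz_lu).$$
Then $dW=d$ and $W^{-1}d'=d'$, so
$$d\,(e_1WTW^{-1}e_2)\,d'=dNd' .$$
Hence $J\subset I(W)$. Since $W-W_2\in J$, it follows that $I(W_2)\subset I(W)$ too.
\end{proof}

\begin{theorem}\label{nonsimple}
Let $\A$ be a unital properly infinite $C^*$-algebra. Assume that $\A$ has topological dimension zero, or that it has at most countably many maximal ideals. Then every nowhere scalar element of $\A$ is a commutator. The nowhere scalar elements are exactly the interior points of the set of commutators.
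\end{theorem}
\begin{proof}
If $T$ equals a scalar $\lambda$ modulo a maximal ideal, then by Wintner's theorem $T+\varepsilon1$ is not a commutator for any $\varepsilon\ne-\lambda$. So $T$ is not an interior point. Now let $T$ be nowhere scalar. It is enough to find $W$ with $I(W)=\A$.

\medskip\noindent
\textbf{Case I.} $\A$ has topological dimension zero. By Lemma \ref{moving}, the ideals $I(W)$ together generate $\A$. Hence so do the compact ideals contained in them. As $\A$ is unital, there are finitely many compact ideals $J_i\subset I(W_i)$ with $J_1+\dots+J_l=\A$. Repeated use of Lemma \ref{glue} yields $W$ with $J_1+\dots+J_l\subset I(W)$.

\medskip\noindent
\textbf{Case II.} $\A$ has at most countably many maximal ideals. For each maximal ideal $M$, the map
$$\GL(\A)\to\A/M,\qquad W\mapsto e_1WTW^{-1}e_2+M,$$
is holomorphic on a connected open subset of $\A$. By Lemma \ref{moving} it is not identically zero, so its zero set is closed and has empty interior. By Baire's theorem some $W$ lies in none of these zero sets, and then $I(W)=\A$.
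\end{proof}

We arrive at the answer to the problem stated in the introduction.

\begin{theorem}\label{main}
Let $\A$ be a simple unital infinite $C^*$-algebra. An element of $\A$ is a commutator if and only if it is not of the form $\lambda1$ with $\lambda\neq0$.
\end{theorem}
\begin{proof}
Non-zero scalars are excluded by Wintner's theorem, and $0$ is a commutator. Let $T$ be non-scalar. As noted in Section 2, $\A$ is properly infinite. Lemma \ref{moving} with $M=\{0\}$ gives $W$ such that $e_1WTW^{-1}e_2$ is non-zero, and hence full. By Theorem \ref{corner}, $WTW^{-1}$ is a commutator, and therefore so is $T$.
\end{proof}

\section{Remarks and problems}
In Lemma \ref{shifts} the monomials in $a$ and $b$ spread $h$ over the whole algebra. Something of this kind happens in every solution of $[a,b]=1+h$, as the following variant of Wielandt's argument shows.

\begin{proposition}\label{cyclic}
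Suppose that $[a,b]=1+h$ in a Banach algebra $\A$, and let $m>6\|a\|\|b\|$ be an integer. Then there are $c_{ij}\in\A$ with
$$\sum_{0\le i,j<m}a^ib^jh\,c_{ij}=1 .$$
\end{proposition}
\begin{proof}
Let $D(x)=[a,x]$ and $E_l=\sum_{j=0}^{l-1}b^jhb^{l-1-j}$. Then $D(b^l)=lb^{l-1}+E_l$. Applying $D^{l-1}/l!$ and summing over $1\le l\le m$, we get
$$\frac{D^m(b^m)}{m!}=1+\sum_{l=1}^m\frac{D^{l-1}(E_l)}{l!} .$$
The sum on the right lies in the right ideal $\sum_{i,j<m}a^ib^jh\A$. The left side has norm at most $(2\|a\|\|b\|)^m/m!$, which is less than $1$ because $m!\ge(m/3)^m$. So this right ideal contains an invertible element.
\end{proof}

It follows that, outside the purely infinite case, the factors in Theorem \ref{main} cannot be bounded in terms of the norm of $T$ and its distance to the scalars.

\begin{corollary}
Let $\A$ be simple and infinite, but not purely infinite. For every $R>0$ there is a commutator $T\in\A$ with $\|T\|=2$ and $\operatorname{dist}(T,\mathbb C1)=1/2$ such that $\|a\|\|b\|>R$ whenever $T=[a,b]$.
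\end{corollary}
\begin{proof}
Choose a non-zero $c\ge0$ such that $xcy\neq1$ for all $x,y\in\A$, and an integer $m>\max(6R,1)$. Put $n=m^2$. The algebra $\overline{c\A c}$ has no finite-dimensional irreducible representation, because $\A$ is simple, unital and infinite-dimensional. By Glimm's lemma (see \cite[Proposition 4.10]{KR}) it contains a non-zero homomorphic image of $M_n(C_0(0,1])$. So it contains pairwise orthogonal, equivalent positive elements $h_1,\dots,h_n$ of norm one.

Let $T=1+h_1$. Its norm and its distance to the scalars are as stated, and it is a commutator by Theorem \ref{main}. Suppose that $T=[a,b]$ with $\|a\|\|b\|\le R$. By Proposition \ref{cyclic}, $1$ is a sum of $n$ elements of the form $xh_1y$. In terms of Cuntz comparison (\cite[Section 2]{KR}), this gives
$$1\precsim h_1\otimes1_n\sim h_1+\dots+h_n\precsim c .$$
Then $xcy=1$ for some $x,y$, contrary to the choice of $c$.
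\end{proof}

Two questions are left open by our method.

\medskip\noindent
\textbf{Problem 1.} Is every nowhere scalar element of an arbitrary unital properly infinite $C^*$-algebra a commutator?

\medskip\noindent
Theorem \ref{corner} and Lemma \ref{moving} hold in this generality. What is missing is a single similarity that works modulo all maximal ideals at once.

\medskip\noindent
\textbf{Problem 2.} Let $\A$ be a simple unital $C^*$-algebra that is finite but not stably finite. Is every non-scalar element of $\A$ a commutator?

\medskip\noindent
Such algebras exist (\cite{Rordam}). Theorem \ref{main} describes the commutators in $M_n(\A)$ for all large $n$, but $\A$ itself has no room for the shifts of Lemma \ref{shifts}.

\end{document}
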